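\documentclass{lmcs}

\keywords{non-wellfounded proofs, global trace condition, recursive coalgebras,
ordinal annotations, determinacy}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Jdg}{\mathrm{Jdg}}
\newcommand{\fml}{\mathrm{fml}}
\newcommand{\prem}{\mathrm{prem}}
\newcommand{\ccl}{\mathrm{ccl}}
\newcommand{\arity}{\mathrm{ar}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\Psh}[1]{\widehat{#1}}
\newcommand{\step}{\rightsquigarrow}
\newcommand{\cyc}{\theta_{\mathrm{cyc}}}

\begin{document}

\title[Optimal Annotations for Non-Wellfounded Proofs]{Optimal Annotations for
Non-Wellfounded Proofs:\\ Recursiveness and Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Kori has shown that a pre-proof, viewed as a coalgebra, satisfies the
global trace condition (GTC) exactly when its ordinal-annotated versions are
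recursive for all ordinals. Soundness follows for algebras that are lifted from
annotated ones. We bring the first result to its optimal form and prove
converses of the second.

If judgements carry at most $w$ traced formulas, then one ordinal decides the
GTC. The least such ordinal is $\omega\cdot w$ for finite $w$, and $w^+$ for
infinite $w$. For cyclic pre-proofs with $m$ nodes and at most $n$ traced
formulas per node, it is $m\cdot 2^{\Theta(n\log n)}$. We then show that lifting
the initial annotated algebra produces the terminal proof, and deduce a necessary
and sufficient condition for an algebra to interpret all proofs uniquely.
Finally we ask whether every sound notion of validity comes from validity of
ordinal approximations. This holds for finite $w$ and fails for $w=\aleph_1$.
For countable systems with $w=\aleph_0$ it is equivalent to analytic determinacy.
\end{abstract}

\maketitle

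\section*{Introduction}

A non-wellfounded derivation counts as a proof when each of its infinite paths
carries a trace of formulas that progresses infinitely often. This requirement
is the \emph{global trace condition} (GTC). It is usually justified by attaching
ordinals to the traced formulas. The ordinals never increase along a trace and
drop at each progress point, so a counterexample cannot be propagated
forever~\cite{NW96,SD03,BS11}.

Kori~\cite{Kor26} has turned this argument into a categorical theorem. A proof
system determines a functor $F$ on presheaves, a pre-proof is an $F$-coalgebra
$c$, and a semantics is an $F$-algebra. Annotating formulas by ordinals below
$\gamma$ gives a functor $F^\gamma$, an $F^\gamma$-coalgebra $c^\gamma$, and a
way to lift $F^\gamma$-algebras to $F$-algebras. The main results
of~\cite{Kor26} are that $c$ satisfies the GTC if and only if $c^\gamma$ is
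recursive for \emph{every} ordinal $\gamma$ (Thm.~4.17), and that such a $c$ has
a unique solution in every \emph{lifted} algebra (Thm.~4.13).

Two questions remain. The first is how large $\gamma$ must be. By
\cite[Lem.~4.16]{Kor26}, it suffices to exceed certain heights attached to the
paths of $c$, but no general bound on these heights is given there. The second
is how much is lost by considering only lifted algebras. Ideally, every
soundness theorem for the GTC would be an instance of the annotation argument.

The answers to both questions depend on the \emph{width} of the system, the
number of traced formulas that a judgement may carry. We prove the following.
\begin{itemize}
\item For width at most $w$, the GTC is equivalent to recursiveness of the single
coalgebra $c^{\theta(w)}$, where
\[
\theta(w)=\omega\cdot w\quad(w\text{ finite}),\qquad
\theta(w)=w^+\quad(w\text{ infinite}).
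\]
No smaller ordinal works (Theorem~\ref{thm:optimal}). For injective traces of
finite width $w\ge2$, the optimal ordinal is $\omega+1$
(Proposition~\ref{prop:injective}).
\item For cyclic pre-proofs with $m$ nodes and width $n$, the optimal ordinal
lies between $m\,(n-1)!$ and $m\,(2n+2)^{n+2}$ (Theorem~\ref{thm:cyclic}).
\item The lifting of the initial $F^{\theta(w)}$-algebra is the terminal proof
(Theorem~\ref{thm:terminal}). This yields an exact description of the algebras in
which all proofs have unique solutions (Theorem~\ref{thm:exact}). Such algebras
need not be lifted (Example~\ref{eg:interval}).
\item In a discrete system, a predicate on judgements is a lifted algebra exactly
when it is closed under proofs from assumptions (Theorem~\ref{thm:predicate}).
\item Whether each closed predicate is lifted from a \emph{predicate} obeys a
trichotomy (Theorem~\ref{thm:trichotomy}). The answer is yes for finite width and
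no for width $\aleph_1$. For countable systems of countable width, a positive
answer is equivalent to analytic determinacy, and so is not provable in ZFC
(if ZFC is consistent).
\end{itemize}

\paragraph*{Structure of the paper.}
Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:optimal} computes
the optimal ordinals, and Section~\ref{sec:converse} uses them to reverse the
soundness theorem. Section~\ref{sec:predicates} treats predicates.
Sections~\ref{sec:examples}--\ref{sec:conclusion} contain examples, a comparison
with earlier work, and open points. We work in ZFC throughout.

\section{Proof Systems and Ordinal Annotations}\label{sec:prelim}

\subsection{Preliminaries}
The notions in this subsection are those of \cite[Sec.~4]{Kor26}.

A \emph{proof system} $P$ has small categories $\Jdg$ of judgements and $R$ of
rules, an arity functor $\arity\colon R\to\mathbf{Cat}$, and functors
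$\prem\colon\int\arity\to\Jdg$ and $\ccl\colon R\to\Jdg$. One requires that
$\ccl$ be a discrete fibration, and that $\prem$ and the projection
$\int\arity\to R$ form a two-sided discrete fibration. The associated functor on
the presheaf category $\Psh{\Jdg}$ is
\[
F(X)(s)=\coprod_{r\in R_s}\ \lim_{i\in\arity(r)^\op}X(\prem(r,i)),
\]
where $R_s$ is the set of rules with conclusion $s$. We call $P$ \emph{discrete}
if $\Jdg$, $R$ and all arities are sets.

A \emph{pre-proof} is a coalgebra $c\colon C\to FC$. Its \emph{graph} has a node
for each judgement $s$ and each $x\in C(s)$. If $c_s(x)=(r,\langle x_i\rangle_i)$,
there is an edge labelled $(r,i)$ from $x$ to $x_i$. A \emph{solution} of $c$ in
an algebra $a\colon F\Omega\to\Omega$ is a morphism $h\colon C\to\Omega$ with
$h=a\circ Fh\circ c$. The coalgebra is \emph{recursive} if it has exactly one
solution in each algebra.

Every proof system below comes with a \emph{trace structure}. This provides a
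presheaf $\fml$ of formulas and, for each $(r,i)$, a set of \emph{steps}
$\varphi\step\psi$ with $\varphi\in\fml(\ccl(r))$ and $\psi\in\fml(\prem(r,i))$.
Some steps are marked as \emph{progressing}. Formally, the steps are presented by
a proof system $T$ over $P$ with judgements $(s,\varphi)$, and they must respect
the morphisms of $P$ \cite[Def.~4.6]{Kor26}. For discrete $P$ any choice of steps
is allowed: give the rule $(r,\varphi)$ of $T$ one premise for each step out of
$\varphi$.

A \emph{trace} along a path is a sequence of formulas linked by steps. An
infinite path is \emph{progressing} if some suffix has a trace with infinitely
many progressing steps. A \emph{proof} is a pre-proof that satisfies the GTC,
meaning that all its infinite paths are progressing. A judgement $s$ is
\emph{provable} if $C(s)\neq\emptyset$ for some proof.

Let $\gamma$ be an ordinal. The category $\Jdg^\gamma$ has objects $(s,f)$ with
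$f\colon\fml(s)\to\gamma$. A morphism $(s,f)\to(s',f')$ is a morphism
$h\colon s\to s'$ with $f\circ\fml(h)\le f'$ pointwise. A pair $(i,g)$, where
$i\in\arity(r)$ and $g\colon\fml(\prem(r,i))\to\gamma$, is \emph{compatible} with
$f\colon\fml(\ccl(r))\to\gamma$ if
\[
g(\psi)\le f(\varphi)\ \text{ for each step }\varphi\step\psi\text{ of }(r,i),
\quad\text{strictly if the step is progressing.}
\]
The \emph{annotated system} $P^\gamma$ has judgements $\Jdg^\gamma$ and rules
$(r,f)$. The arity of $(r,f)$ is the full subcategory of
$\arity(r)\times_{\Jdg}\Jdg^\gamma$ on the pairs compatible with $f$, and the
premise at $(i,g)$ is $(\prem(r,i),g)$. We write $F^\gamma$ for its functor.

The forgetful opfibration $u\colon\Jdg^\gamma\to\Jdg$ induces an adjunction
$u^*\dashv u_*$ with $u_*Y(s)=\lim_fY(s,f)$. There is a natural transformation
$\sigma\colon Fu_*\Rightarrow u_*F^\gamma$. It sends $(r,\langle y_i\rangle_i)$
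to the family whose component at $f$ consists of $r$ and the values $(y_i)_g$ for
all $(i,g)$ compatible with $f$. An $F$-algebra is \emph{$\gamma$-lifted} if it
is isomorphic to $u_*a'\circ\sigma$ for some $F^\gamma$-algebra $a'$. It is
\emph{lifted} if it is $\gamma$-lifted for some $\gamma$.

The mate of $\sigma$ turns a pre-proof $c$ into an $F^\gamma$-coalgebra
$c^\gamma$ on $u^*C$. An infinite path of $c^\gamma$ is an infinite path of $c$
together with a \emph{$\gamma$-annotation}: a sequence of functions
$f_k\colon\fml(s_k)\to\gamma$ on its judgements, each compatible with its
predecessor along the edge taken.

\begin{prop}[{\cite[Thm.~1.9, Cor.~3.11, Prop.~3.13, Lem.~4.12, Thm.~4.13]{Kor26}}]
\label{prop:kori}\hfill
\begin{enumerate}
\item A pre-proof of any proof system is recursive if and only if its graph has
no infinite path. In particular, $c^\gamma$ is recursive if and only if no
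infinite path of $c$ has a $\gamma$-annotation.
\item Transposition along $u^*\dashv u_*$ is a bijection between solutions of $c$
in $u_*a'\circ\sigma$ and solutions of $c^\gamma$ in $a'$.
\item A progressing path has no annotation. Hence, for a proof $c$, every
$c^\gamma$ is recursive and $c$ has a unique solution in every lifted algebra.
\end{enumerate}
\end{prop}

\subsection{Heights}
Consider a directed graph in which some edges are marked as progressing, and no
infinite path has infinitely many progressing edges. Write $v\rhd v'$ if there is
a path from $v$ to $v'$ whose last edge is progressing. This relation is
transitive and has no infinite chain $v_0\rhd v_1\rhd\cdots$. As in
\cite[Def.~4.15]{Kor26}, put $\hgt(v)=\sup\{\hgt(v')+1\mid v\rhd v'\}$.

\begin{lem}\label{lem:height}\hfill
\begin{enumerate}
\item $\hgt(v)$ is the supremum of $\hgt(v')+\varepsilon$ over all edges
$v\to v'$, where $\varepsilon=1$ for progressing edges and $\varepsilon=0$
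otherwise.
\item Every ordinal below $\hgt(v)$ is the height of some $v'$ with $v\rhd v'$.
\item If the graph has at most $\kappa$ vertices, $\kappa$ infinite, then all
heights are below $\kappa^+$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $v\to v'$ be an edge. Then $v'\rhd v''$ implies $v\rhd v''$, and
$v\rhd v'$ holds if the edge is progressing. Thus
$\hgt(v)\ge\hgt(v')+\varepsilon$. Conversely, let a path witnessing $v\rhd v''$
start with $v\to v'$. Either this edge is progressing and $v'=v''$, or
$v'\rhd v''$. In both cases $\hgt(v'')+1\le\hgt(v')+\varepsilon$.

(2) If $\beta<\hgt(v)$, there is $v'$ with $v\rhd v'$ and $\hgt(v')\ge\beta$. If
the inequality is strict, use induction on the height and transitivity.
Statement (3) follows from (2).
\end{proof}

The \emph{trace graph} of an infinite path with judgements $s_0,s_1,\dots$ has
the vertices $(k,\varphi)$ with $\varphi\in\fml(s_k)$, and the steps as edges. We
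call $k$ the \emph{level} of $(k,\varphi)$. If the path is not progressing, then
heights are defined in its trace graph, and they form an annotation by
Lemma~\ref{lem:height}(1).

\section{Optimal Ordinals for the GTC}\label{sec:optimal}

\subsection{Arbitrary Pre-proofs}
\begin{defi}
Let $w\ge1$ be a cardinal. A system has \emph{width at most $w$} if
$|\fml(s)|\le w$ for all $s$. Put $\theta(w)=\omega\cdot w$ if $w$ is finite, and
$\theta(w)=w^+$ otherwise. An ordinal $\gamma$ \emph{decides the GTC} for $c$ if
$c$ is a proof or $c^\gamma$ is not recursive.
\end{defi}
Thus $\gamma$ decides the GTC for $c$ exactly when recursiveness of $c^\gamma$ is
equivalent to the GTC for $c$. Every larger ordinal then decides it too.

\begin{lem}\label{lem:upper}
A non-progressing infinite path with at most $w$ formulas at each node has a
$\theta(w)$-annotation.
\end{lem}
\begin{proof}
We show that all heights are below $\theta(w)$. For infinite $w$ this is
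Lemma~\ref{lem:height}(3).

Let $w=n$ be finite. The supremum in Lemma~\ref{lem:height}(1) is then taken over
a finite set. So a vertex whose height is a nonzero limit ordinal has a successor
of the same height. Once such a height occurs, it therefore occurs at every later
level.

Suppose that some height is at least $\omega\cdot n$. By
Lemma~\ref{lem:height}(2), each of $\omega,\omega\cdot2,\dots,\omega\cdot n$
occurs as a height. From some level $k$ on, these $n$ heights occur at every
level, leaving no room for any other. But by Lemma~\ref{lem:height}(2), the
vertex of height $\omega$ at level $k$ reaches a vertex of height $0$. This is a
contradiction.
\end{proof}

\begin{thm}[Optimal ordinal]\label{thm:optimal}
Let $w\ge1$ be a cardinal.
\begin{enumerate}
\item In a system of width at most $w$, a pre-proof $c$ satisfies the GTC if and
only if $c^{\theta(w)}$ is recursive.
\item For each $\gamma<\theta(w)$ there is a discrete system of width at most $w$
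with a pre-proof $c$ such that $c^\gamma$ is recursive and $c$ violates the GTC.
For $w=\aleph_0$, all sets $\fml(s)$ can be taken finite.
\end{enumerate}
\end{thm}
\begin{proof}
Statement (1) follows from Lemma~\ref{lem:upper} and Proposition~\ref{prop:kori}.

For (2) we use the \emph{chain system}. Its judgements are the natural numbers,
and $k$ is the conclusion of one rule, with sole premise $k+1$. Let $c$ be the
pre-proof with one node for each judgement. Its infinite paths are the suffixes
of a single path.

Given sets of ordinals $A_0,A_1,\dots$, put $\fml(k)=A_k$. Let $\alpha\step\beta$
be a step when $\beta\le\alpha$, progressing when $\beta<\alpha$. Ordinals cannot
descend forever, so $c$ is not a proof. We choose the $A_k$ so that every
annotation $(f_k)_{k\ge k_0}$ of a suffix takes a value at least $\gamma$.

\emph{Infinite $w$.} Let $A_0\subseteq A_1\subseteq\cdots$ have union $\gamma+1$.
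These sets have size at most $w$, and can be chosen finite if $w=\aleph_0$. We
show $f_k(\alpha)\ge\alpha$ for all $k\ge k_0$ and $\alpha\in A_k$, by induction
on $\alpha$. If $\beta<\alpha$, then $\beta\in A_l$ for some $l>k$. A trace can
stay at $\alpha$ until level $l-1$ and then progress to $\beta$. Hence
$f_k(\alpha)>f_l(\beta)\ge\beta$, which proves the claim. Now take
$\alpha=\gamma$.

\emph{Finite $w=n$.} Choose a sequence $(\beta_k)$ in $\omega\cdot n$ in which,
for all $j<n$ and $l\in\nat$, the block
\[
\omega\cdot j+l,\ \ \omega\cdot j+(l-1),\ \ \dots,\ \ \omega\cdot j
\]
occurs infinitely often as consecutive terms. Put
$A_k=\{\beta_k\}\cup\{\omega\cdot j\mid1\le j<n\}$.

We show by induction on $j<n$ that $f_k(\omega\cdot j)\ge\omega\cdot j$ whenever
$k\ge k_0$ and $\omega\cdot j\in A_k$. The case $j=0$ is trivial. If the claim
holds for $j$, then the first term $\omega\cdot j+l$ of any block after $k_0$ is
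annotated by at least $\omega\cdot j+l$. When $j+1<n$, the formula
$\omega\cdot(j+1)$ is present at all levels, and from each level it has a trace
to the start of such a block for every $l$. This gives the claim for $j+1$.
Finally, the blocks with $j=n-1$ show that the values of the annotation are not
bounded below $\omega\cdot n$.
\end{proof}

\subsection{Injective Traces}
Call a trace structure \emph{injective} if, for each $(r,i)$, every formula of
the premise is the target of at most one step. Berardi, de'Liguoro and
Osorio-Valencia~\cite{BdO26} show that Gentzen-style calculi for inductive
definitions can be given this form. Here the dependence on a finite width
disappears.

\begin{prop}\label{prop:injective}
Let $2\le n<\omega$. The least ordinal that decides the GTC for all pre-proofs of
injective systems of width at most $n$ is $\omega+1$.
\end{prop}
\begin{proof}
Take a non-progressing infinite path. Call a vertex of its trace graph
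\emph{live} if an infinite trace starts there. A live vertex has a live
successor, and distinct vertices have disjoint sets of successors. So the number
of live vertices per level is non-decreasing, and hence eventually constant. From
then on the live vertices form finitely many disjoint infinite traces, with no
other edges between them. On a suitable suffix these traces have no progressing
step.

A vertex that is not live reaches only finitely many vertices, by K\"onig's
lemma, and so has finite height. On the chosen suffix, $v\rhd v'$ implies that
$v'$ is not live. Thus all heights on this suffix are at most $\omega$.

For the lower bound, give the chain system two formulas $x,z$, and split $\nat$
into consecutive finite intervals of unbounded lengths. Take a non-progressing
step $x\step x$ at every level and a progressing step $z\step z$ within each
interval. Between two intervals take a step $x\step z$ instead of $z\step z$. The
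structure is injective and the path is not progressing. Every annotation of a
suffix assigns $x$ an infinite ordinal, so $c^\omega$ is recursive.
\end{proof}

\subsection{Cyclic Pre-proofs}
For integers $m,n\ge1$, let $\cyc(m,n)$ be the least ordinal that decides the GTC
for all pre-proofs with at most $m$ nodes in systems of width at most $n$. The
upper bound below adapts the ranks of~\cite{KV01} and the breakpoint sets
of~\cite{MH84}. The use of permutations in the lower bound goes back
to~\cite{Mic88}.

\begin{thm}\label{thm:cyclic}
We have $\ m\,(n-1)!\ \le\ \cyc(m,n)\ \le\ m\,(2n+2)^{n+2}$.
\end{thm}
\begin{proof}
\emph{Upper bound.} Let $c$ have at most $m$ nodes and violate the GTC. After
identifying parallel edges with the same steps and progressing steps, its graph
is finite. The progressing paths form an $\omega$-regular language. By B\"uchi's
theorem~\cite{Buc62}, so do the non-progressing ones, and one of them is
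ultimately periodic. Hence there is a closed walk $W$ such that $W^\omega$ is not
progressing.

Take the trace graph of $W^\omega$ with levels read modulo $|W|$. No cycle of
this finite graph contains a progressing edge. Let $K_1,\dots,K_d$ be its
strongly connected components that contain a cycle, numbered so that $K_j$ is
reachable from $K_{j'}$ only if $j\le j'$. Each of them meets every level, so
$d\le n$. Give the vertices of $K_j$ rank $2j-1$. Give any other vertex rank
$2j$, where $j$ is greatest such that $K_j$ is reachable from it, or $j=0$ if
there is none. The vertices of even rank lie on no cycle, and
\begin{quote}
$(*)$ no step increases the rank, and a progressing step from an odd rank
decreases it.
\end{quote}

Define a graph $H$ whose vertices are pairs $(x,\rho)$, where $x$ is a node of
$c$ and $\rho$ maps the formulas of $x$ to $\{0,\dots,2d\}$. An edge $x\to x'$ of
$c$ gives an edge $(x,\rho)\to(x',\rho')$ if its steps satisfy $(*)$. The walk
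$W$ lifts to a closed walk of $H$, based at some vertex $y$. Say that a nonempty
closed walk at $y$ \emph{clears} $j$ if no trace along the whole walk stays at
rank $2j$. For each $j\le d$, some power of the lift of $W$ clears $j$. Let $W_j$
be a shortest walk that does.

At each position of $W_j$, record the vertex $(x,\rho)$ and the set
$O\subseteq\rho^{-1}(2j)$ of formulas reached by traces that have stayed at rank
$2j$ since the start. There are at most $B=m(2n+2)^n$ possible records. Each
record is determined by the previous one and the edge taken, and clearing means
that the last $O$ is empty. If two positions before the last had the same record,
deleting the segment between them would give a shorter walk clearing $j$. Hence
$|W_j|\le B$.

Put $U=W_0\cdots W_d$, so that $|U|\le(n+1)B$. Any $2|U|$ consecutive edges of
$U^\omega$ contain a copy of every $W_j$. A trace along a segment of $U^\omega$
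therefore takes at most $2|U|-1$ steps within each even rank. It takes no
progressing step within an odd rank, and at most $2d$ steps that lower the rank.
Its number of progressing steps is thus at most
\[
(d+1)(2|U|-1)+2d<4(n+1)^2B=m(2n+2)^{n+2}.
\]
So the image of $U^\omega$ in $c$ is not progressing, and all its heights are
below this number.

\emph{Lower bound.} Put $Q=\{1,\dots,n-1\}$ and $N=(n-1)!$. List the permutations
of $Q$ as $\pi_j$ for $j\in\mathbb{Z}/N$. Take judgements $v_0,\dots,v_{m-1}$,
each with one rule and with formulas $Q\cup\{z\}$. Let $c$ have one node for each
judgement, with the following edges.
\begin{itemize}
\item For $k<m-1$, there is one edge $v_k\to v_{k+1}$. It has non-progressing
steps $q\step q$ for $q\in Q$, and a progressing step $z\step z$.
\item For $j\in\mathbb{Z}/N$, there is an edge $e_j\colon v_{m-1}\to v_0$. It has
a step $q\step q'$ when $\pi_j(q)\ge\pi_{j+1}(q')$, progressing when the
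inequality is strict. If $j\ne0$, it also has a progressing step $z\step z$.
\end{itemize}
Consider an infinite path, and let $e_{j_0},e_{j_1},\dots$ be its successive
edges of the second kind.

Suppose that $j_{t+1}=j_t+1$ for all large $t$. Along a trace in $Q$, consider
the value $\pi_j(q)$, where $e_j$ is the next edge of the second kind. Eventually
this value never increases, and it drops at each progressing step. Traces through
$z$ end at $e_0$. So the path is not progressing. Between two consecutive
occurrences of $e_0$, however, $z$ progresses $mN-1$ times. Every annotation
therefore takes a value at least $mN-1$.

Suppose instead that $j_{t+1}\ne j_t+1$ for infinitely many $t$. For each such
$t$, some $q$ satisfies $\pi_{j_t+1}(q)<\pi_{j_{t+1}}(q)$. Hence there is
$\ell\in Q$ such that, for infinitely many $t$, some $q$ satisfies
$\pi_{j_t+1}(q)=\ell<\pi_{j_{t+1}}(q)$. Moreover, for \emph{every} $t$ there is
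$q_t$ with
\[
\pi_{j_t+1}(q_t)\le\ell\le\pi_{j_{t+1}}(q_t),
\]
because $\ell$ elements satisfy the first inequality and only $\ell-1$ violate
the second. Choose the $q_t$ so that the second inequality is strict infinitely
often. Since $\pi_{j_{t+1}}(q_t)\ge\ell\ge\pi_{j_{t+1}+1}(q_{t+1})$, the edge
$e_{j_{t+1}}$ has the step $q_t\step q_{t+1}$, and infinitely many of these steps
progress. So the path is progressing and has no annotation.

Paths of the first type exist, so $c$ is not a proof. Yet $c^\gamma$ is recursive
for all $\gamma<mN$.
\end{proof}

\section{Converse of Soundness}\label{sec:converse}
In this section $P$ is any proof system of width at most $w$, not necessarily
discrete. We write $\theta=\theta(w)$, and $u$ is the forgetful functor of
$\Jdg^\theta$.

\subsection{The Terminal Proof}
Every function $\fml(s)\to\theta$ is strictly bounded by an ordinal below
$\theta$. For finite $w$ this is because $\theta$ is a limit ordinal, and for
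infinite $w$ it is because $w^+$ is regular.

\begin{lem}\label{lem:sigma}
The transformation $\sigma\colon Fu_*\Rightarrow u_*F^\theta$ is invertible.
\end{lem}
\begin{proof}
An element of $u_*F^\theta Y(s)$ is a family
$(r_f,\langle y^f_{i,g}\rangle_{i,g})$ indexed by $f\colon\fml(s)\to\theta$ and
preserved by restriction. Restriction from $f'$ to $f\le f'$ keeps the rule and
discards the components that are not compatible with $f$. The functions $f$ form
a directed poset, so $r_f=r$ and $y^f_{i,g}=y_{i,g}$ do not depend on $f$.

By the boundedness just noted, any two objects of
$K=\arity(r)\times_{\Jdg}\Jdg^\theta$ are compatible with a common constant
function $f$. So the element amounts to a rule $r$ and a point of the limit of
$Y(\prem(r,i),g)$ over $K^\op$. The projection $K\to\arity(r)$ is an opfibration,
being a pullback of $u$. The limit can therefore be computed fibrewise, as
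\[
\lim_i\,\lim_gY(\prem(r,i),g)=\lim_i\,u_*Y(\prem(r,i)).
\]
This identification is inverse to $\sigma$.
\end{proof}

The functor $F^\theta$ is built from evaluations, coproducts and small limits. It
thus preserves $\kappa$-filtered colimits for some regular $\kappa$, and has an
initial algebra $\iota\colon F^\theta M\to M$ \cite{Ada74}. Put
\[
\Pi=u_*M,\qquad\xi=u_*\iota\circ\sigma\colon F\Pi\to\Pi.
\]
By Lambek's lemma and Lemma~\ref{lem:sigma}, $\xi$ is invertible.

\begin{thm}[Terminal proof]\label{thm:terminal}
For a pre-proof $c$, the following are equivalent.
\begin{enumerate}
\item $c$ satisfies the GTC.
\item $c$ has a unique solution in every lifted algebra.
\item $c$ has a solution in the single algebra $\xi$.
\end{enumerate}
Moreover, $\xi^{-1}$ is a proof, and every proof has a unique coalgebra morphism
to it. In particular, $s$ is provable if and only if $\Pi(s)\ne\emptyset$.
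\end{thm}
\begin{proof}
The implication (1)$\Rightarrow$(2) is Proposition~\ref{prop:kori}(3), and
(2)$\Rightarrow$(3) is immediate.

Assume (3). By Proposition~\ref{prop:kori}(2), $c^\theta$ has a solution in
$\iota$, which is a coalgebra morphism $c^\theta\to\iota^{-1}$. The coalgebra
$\iota^{-1}$ is recursive by initiality, so its graph has no infinite path.
Coalgebra morphisms map edges to edges, so $c^\theta$ has no infinite path
either. Theorem~\ref{thm:optimal} now gives (1).

The identity is a solution of $\xi^{-1}$ in $\xi$, so $\xi^{-1}$ is a proof.
Solutions in $\xi$ are the same as coalgebra morphisms to $\xi^{-1}$, and the
remaining claims follow from (2).
\end{proof}

The ordinal is optimal here as well. For $\gamma<\theta$, the pre-proof of
Theorem~\ref{thm:optimal}(2) violates the GTC, although it has a unique solution
in every $\gamma$-lifted algebra.

\subsection{Sound Algebras}
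Call an algebra \emph{sound} if every proof has a unique solution in it. Call it
\emph{covered} if it receives an algebra morphism from a $\theta$-lifted algebra.
We show that covering captures the existence of solutions, and that it captures
uniqueness when applied to equality.

Given $a\colon F\Omega\to\Omega$, let $b\colon FA\to A$ be the product algebra on
$A=\Omega\times\Omega$. Define a proof system $P_a$ whose categories of
judgements and of rules are the categories of elements of $A$ and of $FA$. A rule
$(r,\langle z_i\rangle_i)$ has arity $\arity(r)$, premises $(\prem(r,i),z_i)$,
and conclusion $(\ccl(r),b(r,\langle z_i\rangle_i))$.

The conclusion functor is induced by the presheaf morphism $b$, so it is a
discrete fibration. The lifts required for the two-sided discrete fibration are
those of $P$, with the labels in $A$ determined by restriction. Labelling the
rules of $T$ in the same way gives $P_a$ a trace structure with the same
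formulas, steps and progressing steps as $P$. Its width is again at most $w$.

Identify presheaves on the judgements of $P_a$ with objects of $\Psh{\Jdg}/A$.
The functor of $P_a$ then sends $h\colon X\to A$ to $b\circ Fh$. The diagonal
$\Omega\to A$ is a subterminal object of this slice, and $a$ makes it an algebra.
We call it the \emph{equality algebra} of $a$.

\begin{thm}[Exact soundness]\label{thm:exact}
Let $a$ be an $F$-algebra.
\begin{enumerate}
\item Every proof has a solution in $a$ if and only if $a$ is covered.
\item Every proof has at most one solution in $a$ if and only if the equality
algebra of $a$ is covered.
\end{enumerate}
Hence $a$ is sound if and only if both $a$ and its equality algebra are covered.
\end{thm}
\begin{proof}
(1) Every proof has a solution in each lifted algebra, and composing with an
algebra morphism preserves solutions. Conversely, a solution of the proof
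$\xi^{-1}$ in $a$ is an algebra morphism $\xi\to a$.

(2) By the description of its functor, a pre-proof of $P_a$ is a pre-proof $c$ of
$P$ together with two solutions $h_1,h_2$ in $a$. It has the same graph and the
same traces as $c$, so it is a proof exactly when $c$ is. It has a solution in
the equality algebra exactly when $\langle h_1,h_2\rangle$ factors through the
diagonal, that is, when $h_1=h_2$. Now apply (1) to $P_a$.
\end{proof}

One cannot simplify this to the statement that all sound algebras are lifted.

\begin{exa}[unit interval]\label{eg:interval}
Take one judgement with one formula, and two rules $0,1$, each with one premise
and one progressing step. Then $FX=2\times X$ and every pre-proof is a proof. Let
$a(e,x)=(e+x)/2$ on $\Omega=[0,1]$. A node from which the rules $e_0,e_1,\dots$
are applied must receive the value $\sum_ke_k2^{-k-1}$, and these values do form
a solution. So $a$ is sound.

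Let $h$ be an algebra morphism from $a$ to the lifting of an $F^\gamma$-algebra
$a'$ on $Y$. Its components $h_\alpha\colon[0,1]\to Y(\alpha)$, for
$\alpha<\gamma$, satisfy
\[
h_\alpha\bigl((e+x)/2\bigr)
=a'_\alpha\bigl(e,\langle h_\beta(x)\rangle_{\beta<\alpha}\bigr).
\]
If $h_\beta$ is constant for all $\beta<\alpha$, then $h_\alpha$ is constant on
$[0,\frac12]$ and on $[\frac12,1]$, and hence on $[0,1]$. By induction, $h$ is
constant. Thus $a$ does not even embed in a lifted algebra.
\end{exa}

\section{Predicates and Determinacy}\label{sec:predicates}
In this section all proof systems are discrete. A \emph{predicate} is a set $V$
of judgements, regarded as a subterminal presheaf. It carries an algebra
structure exactly when the rules preserve it, and the structure is then unique.
The main example is validity in a model.

\subsection{Closed Predicates}
Let $P_V$ be obtained from $P$ by replacing, for each $s\in V$, all rules with
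conclusion $s$ by a single rule without premises. Proofs of $P_V$ are proofs from
assumptions in $V$. We call $V$ \emph{closed} if every judgement provable in
$P_V$ lies in $V$. A closed predicate is in particular preserved by the rules.

\begin{thm}\label{thm:predicate}
Let $P$ have width at most $w$. For a predicate $V$, the following are
equivalent: $V$ is closed; $V$ is a $\theta(w)$-lifted algebra; $V$ is a lifted
algebra.
\end{thm}
\begin{proof}
Let $V$ be closed, and let $M$ be the initial algebra for $(P_V)^{\theta(w)}$.
For $s\in V$ each $M(s,f)$ is a singleton. Over $s\notin V$ the rules of $P$ and
$P_V$ agree. So $M$ is also an algebra for $P^{\theta(w)}$. The set $u_*M(s)$ is
a singleton for $s\in V$. For $s\notin V$ it is empty, by
Theorem~\ref{thm:terminal} applied to $P_V$. Hence $u_*M\cong V$, and $V$ is
$\theta(w)$-lifted.

Conversely, let $V\cong u_*Y$ for an $F^\gamma$-algebra $Y$. For $s\in V$,
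interpret the new rule at $(s,f)$ by the component at $f$ of the unique element
of $u_*Y(s)$. This makes $Y$ an algebra for $(P_V)^\gamma$. By
Proposition~\ref{prop:kori}(3), the carrier of every proof of $P_V$ maps to
$u_*Y\cong V$. So $V$ is closed.
\end{proof}

The annotated algebra $M$ in this proof is usually not a predicate. Concrete
soundness arguments use more, namely a notion of validity for annotated
judgements.

\begin{defi}
A predicate $V$ is \emph{approximable} if it is lifted from a subterminal
algebra. Explicitly, there are an ordinal $\gamma$ and a set $V'$ of judgements
of $P^\gamma$, closed under decreasing the annotation and preserved by the rules
of $P^\gamma$, such that
\[
s\in V\iff(s,f)\in V'\text{ for all }f\colon\fml(s)\to\gamma.
\]
A judgement of $P^\gamma$ is \emph{derivable} if it lies in the least set
preserved by the rules of $P^\gamma$, that is, if it has a well-founded
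derivation.
\end{defi}

Approximable predicates are closed by Theorem~\ref{thm:predicate}. We study two
completeness properties of a system $P$.
\begin{description}
\item[(A)] Every closed predicate is approximable.
\item[(B)] A judgement $s$ is provable if and only if $(s,f)$ is derivable for
all $\gamma$ and all $f\colon\fml(s)\to\gamma$.
\end{description}
Property (B) is the non-uniform version of \cite[Thm.~4.17]{Kor26}: the
well-founded derivation may now depend on the annotation.

\subsection{The Proof Search Game}
At a judgement $s$, Prover chooses a rule $r\in R_s$. Refuter then chooses
$i\in\arity(r)$, and play continues at $\prem(r,i)$. A player who cannot move
loses. Prover wins an infinite play exactly when it is progressing.

\begin{lem}\label{lem:game}
Let $\lambda$ be an infinite cardinal bounding all $|\fml(s)|$ and all $|R_s|$.
\begin{enumerate}
\item Prover has a winning strategy from $s$ if and only if $s$ is provable.
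\item If Refuter has a winning strategy from $s$, then some $(s,f)$ is not
derivable in $P^{\lambda^+}$.
\item If some $(s,f)$ is not derivable in some $P^\gamma$, then Refuter has a
winning strategy from $s$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Prover wins by following a proof. Conversely, the finite plays that follow a
winning strategy and end in a judgement are the nodes of a pre-proof. Its
infinite paths are suffixes of plays won by Prover.

(2) Fix a winning strategy. Consider the finite plays $p$ that follow it and end
in a judgement $s_p$. There are at most $\lambda$ of them. Form the graph with
vertices $(p,\varphi)$, $\varphi\in\fml(s_p)$, whose edges are the steps from a
play to its extensions by one round. An infinite path with infinitely many
progressing edges would give a play won by Prover. So heights are defined, and
$f_p(\varphi)=\hgt(p,\varphi)$ is below $\lambda^+$ by
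Lemma~\ref{lem:height}(3).

For each rule $r$ with conclusion $s_p$, the strategy answers with a premise,
giving a play $p'$. By Lemma~\ref{lem:height}(1), $(s_{p'},f_{p'})$ is a premise
of $(r,f_p)$. The annotated judgements that are not of the form $(s_p,f_p)$ are
therefore preserved by the rules. Hence no $(s_p,f_p)$ is derivable.

(3) Every rule whose conclusion is not derivable has a premise that is not
derivable. Refuter chooses such a premise each time and remembers its annotation.
Refuter is then never stuck, and each infinite play has an annotation, so it is
not progressing.
\end{proof}

\begin{prop}\label{prop:determined}\hfill
\begin{enumerate}
\item $P$ satisfies \textup{(B)} if and only if its game is determined from every
judgement.
\item If the game of $P_V$ is determined from every judgement for every $V$, then
$P$ satisfies \textup{(A)}.
\item \textup{(A)} implies \textup{(B)}.
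\end{enumerate}
\end{prop}
\begin{proof}
(1) By Lemma~\ref{lem:game}, (B) says that Prover has a winning strategy exactly
when Refuter has none.

(2) Let $V$ be closed, and let $V'$ be the set of derivable judgements of
$(P_V)^{\lambda^+}$. It is closed under decreasing the annotation, because this
only removes premises of the last rule. It contains all $(s,f)$ with $s\in V$,
so it is also preserved by the rules of $P^{\lambda^+}$. If $s\notin V$, then
Prover has no winning strategy from $s$ in $P_V$. So Refuter has one, and some
$(s,f)$ lies outside $V'$ by Lemma~\ref{lem:game}(2).

(3) Let $V$ be the set of provable judgements. A winning strategy for Prover in
$P_V$ gives one in $P$: on first reaching $V$, switch to a winning strategy of
$P$. This works because being progressing does not depend on a finite prefix. So
$V$ is closed. By (A) it is approximated by some $V'$, which contains all
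derivable judgements. Hence $s\in V$ whenever all annotations of $s$ are
derivable. The other implication in (B) always holds, by
Lemma~\ref{lem:game}(1) and~(3).
\end{proof}

\begin{rem}
In Lemma~\ref{lem:game}(2) the ordinal $\lambda^+$ is optimal, even for width
$1$. Take the ordinals $\alpha<\lambda^+$ as judgements. For each $\beta<\alpha$,
take a rule with conclusion $\alpha$, sole premise $\beta$ and one progressing
step. Refuter wins every play. But $(\alpha,\delta)$ is derivable whenever
$\delta<\alpha$, by induction, using the rule with $\beta=\delta$. So all
annotations of $\alpha$ are derivable in $P^\gamma$ when $\gamma\le\alpha$.
\end{rem}

\subsection{The Trichotomy}
We use the following classical results.
\begin{itemize}
\item Games with Borel winning sets, over any discrete set of moves, are
determined \cite{Mar75}, \cite[Thm.~20.5]{Kec95}. Every $\omega$-regular language
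is Borel \cite{McN66}.
\item \emph{Analytic determinacy} states that all games on $\omega$ with analytic
winning sets are determined. By the usual coding of integers as blocks of bits,
it suffices to consider games on $\{0,1\}$. It is equivalent to the existence of
$x^\sharp$ for every real $x$ \cite{Mar70,Har78}; see \cite[\S31]{Kan03}. It
follows from a measurable cardinal and fails in $L$.
\item For $S\subseteq2^\omega$, let the first player play finite binary strings
and the second single bits. The first player wins if the concatenation is in $S$.
Then the first player has a winning strategy if and only if $S$ contains a
nonempty perfect set, and the second has one if and only if $S$ is countable
\cite{Dav64}, \cite[\S27]{Kan03}.
\end{itemize}
Call $P$ \emph{countable} if $\Jdg$, $R$ and all arities are countable.

\begin{thm}[Trichotomy]\label{thm:trichotomy}\hfill
\begin{enumerate}
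\item Every system of finite width satisfies \textup{(A)} and \textup{(B)}. It
suffices that, for each $s$, the judgements reachable from $s$ have a finite
bound on their number of formulas.
\item The following statements are equivalent.
\begin{enumerate}
\item Analytic determinacy holds.
\item Every countable system of width at most $\aleph_0$ satisfies \textup{(A)}.
\item Property \textup{(B)} holds for every countable system in which each
judgement has finitely many formulas and two rules, and each rule has two
premises.
\end{enumerate}
\item There is a countable system of width at most $\aleph_1$ that satisfies
neither \textup{(A)} nor \textup{(B)}.
\end{enumerate}
\end{thm}
\begin{proof}
We extend finite plays by dummy moves. Those won by a given player then form an
open set, which does not affect the complexity estimates below.

(1) Fix $V$ and $s$. Number the formulas of each judgement reachable from $s$ by
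elements of $\{1,\dots,n\}$. Each round of the game of $P_V$ determines an
$n\times n$ matrix recording its steps and progressing steps. This maps infinite
plays continuously to infinite words over a finite alphabet. A B\"uchi automaton
recognises the words of the progressing plays, by guessing a trace. So the
winning set is Borel and the game is determined. Apply
Proposition~\ref{prop:determined}.

(2) Assume (a), and let $P$ be as in (b). The game of $P_V$ has countably many
moves. A play is progressing if there exist a starting point and a sequence of
formulas, coded by an element of $\omega^\omega$, that satisfy a Borel condition.
So the winning set is analytic, and Proposition~\ref{prop:determined}(2) gives
(b). Proposition~\ref{prop:determined}(3) shows that (b) implies (c).

Assume (c), and let $S\subseteq2^\omega$ be analytic. Let $I\subseteq2^\omega$
consist of the sequences with infinitely many ones. Since $I$ is homeomorphic to
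$\omega^\omega$, the set $S$ is the projection of a closed subset of
$2^\omega\times I$. Let $\mathcal{T}$ be the tree of finite initial segments of
its elements. Then $x\in S$ if and only if $(x,y)$ is a branch of $\mathcal{T}$
for some $y\in I$.

Take the binary strings of even length as judgements. For each $s$ and each bit
$e$, take a rule with conclusion $s$ and premises $se0$ and $se1$. Put
\[
\fml(s)=\{t\in2^{|s|}\mid(s,t)\in\mathcal{T}\}.
\]
Let $t\step t'$ be a step when $t'$ extends $t$, progressing when $t'$ has more
ones than $t$. In a play from the empty string, the players alternately choose
the bits of some $x\in2^\omega$. The play is progressing exactly when $(x,y)$ is
a branch of $\mathcal{T}$ for some $y\in I$, that is, when $x\in S$. By (c) and
Proposition~\ref{prop:determined}(1), the game with winning set $S$ is
determined.

(3) There is a set $S\subseteq2^\omega$ of size $\aleph_1$ with no nonempty
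perfect subset. If $2^{\aleph_0}=\aleph_1$, take a Bernstein set; otherwise take
any set of size $\aleph_1$.

Take all finite binary strings as judgements. For all strings $s,t$, take a rule
with conclusion $s$ and premises $st0$ and $st1$. Put
$\fml(s)=\{x\in S\mid x\text{ extends }s\}$. The steps are $x\step x$ whenever
$x$ is a formula of the premise, and all of them progress. A play from the empty
string builds some $x\in2^\omega$, and it is progressing exactly when $x\in S$.
This is Davis's game for $S$, which is not determined. By
Proposition~\ref{prop:determined}, both (B) and (A) fail.
\end{proof}

The systems constructed in (2) and (3) have injective trace structures. So
injectivity, which lowered the optimal ordinal in
Proposition~\ref{prop:injective}, does not affect the trichotomy.

\section{Examples}\label{sec:examples}

\subsection{The Modal $\mu$-calculus}
In the system of \cite[Sec.~6.1]{Kor26}, the traced formulas of a sequent are its
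occurrences of $\nu$. Their number is not bounded over all sequents. However,
every sequent reachable from $\Gamma$ is contained in the Fischer--Ladner closure
of $\Gamma$, which is finite up to $\alpha$-equivalence. So along each infinite
path the number of traced formulas is bounded. By Lemma~\ref{lem:upper}, a
pre-proof $c$ satisfies the GTC if and only if $c^{\omega^2}$ is recursive.
Theorem~\ref{thm:trichotomy}(1) applies for the same reason. Every predicate
closed under proofs from assumptions in this calculus is therefore approximable,
whether or not it is defined by a class of transition systems.

\subsection{Proofs in $\mu$-bicomplete Categories}
The variant of Santocanale's calculus in \cite[Sec.~6.2]{Kor26} is not discrete.
It traces one marker for each left $\mu$-variable and each right $\nu$-variable.
If there are $d\ge1$ markers, then $\omega\cdot d$ decides the GTC, and the
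terminal proof is $\omega\cdot d$-lifted. By Theorem~\ref{thm:exact}, every sound
semantics receives a morphism from an algebra lifted at this countable ordinal,
however long the initial and final chains of the semantic category may be.

\section{Related Work}\label{sec:related}

\hspace*{\parindent}
\emph{a) Annotations and the trace condition}:
The framework, the heights, Proposition~\ref{prop:kori} and the characterisation
by all ordinals are due to Kori~\cite{Kor26}. The upper bound $w^+$ follows from
those heights by counting. For cyclic proofs, Sprenger and Dam~\cite{SD03} had
shown that a semantic condition on ordinal approximations is equivalent to a
trace condition. There is a parallel equivalence for size-change
termination~\cite{LJB01}; see \cite[Lem.~3.7]{Ben10} for the construction of a
run from a path without infinite descent. Injective traces are studied
in~\cite{BdO26}, with a view to simpler validity conditions. Our concern is the
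least range of values for which such equivalences hold.

\emph{b) Ranks for automata}:
The progress measures of Klarlund~\cite{Kla91} and the ranks of Kupferman and
Vardi~\cite{KV01} certify that a B\"uchi automaton rejects a word. The latter are
bounded by twice the number of states. They need not drop at each progress point,
and are supplemented by a liveness condition. Annotations must drop every time,
which is why $\omega\cdot n$ appears in place of $2n$. The counting argument in
Lemma~\ref{lem:upper} is in the spirit of~\cite{KV01}. Ordinals below $\omega^2$
also arise as closure ordinals in the modal $\mu$-calculus~\cite{ABL25}.

\emph{c) Guarded recursion and corecursive algebras}:
Suppose that there is one formula and every rule traces it by progressing steps.
Then Theorem~\ref{thm:terminal} is a form of the known construction of final
coalgebras by quantifying over the stages of a guarded recursive
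type~\cite{AM13,Mog14}. Our version treats arbitrary trace structures, and
selects exactly the derivations that satisfy the GTC. In the same special case,
sound algebras are the corecursive algebras of Capretta, Uustalu and
Vene~\cite{CUV09}. The obstruction in Example~\ref{eg:interval} is of the kind
that separates corecursive from antifounded algebras in their work.

\emph{d) Games and determinacy}:
Proof search games are a standard route to completeness~\cite{NW96}. Das and
De~\cite{DD24} use one with an analytic winning condition for
$\omega$-context-free languages. Letting one player supply ordinal witnesses, as
in Lemma~\ref{lem:game}, is the idea of Martin's auxiliary game~\cite{Mar70}.
Finkel~\cite{Fin13} showed that determinacy for one-counter B\"uchi automata is
already equivalent to effective analytic determinacy, which is the closest
antecedent of Theorem~\ref{thm:trichotomy}(2). Translations from non-wellfounded
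to infinitely branching well-founded proofs are given in~\cite{Stu08,DD24}, and
calculi with ordinal branching are studied in~\cite{DP26}.
Theorem~\ref{thm:trichotomy} determines, in terms of width, when the translation
into annotated systems reflects provability.

\section{Conclusion}\label{sec:conclusion}
For systems of width at most $w$, the GTC is recursiveness at the single ordinal
$\theta(w)$, and this ordinal cannot be lowered. At that ordinal the soundness
theorem becomes an equivalence, once one passes from lifted to covered algebras
and takes equality into account. For truth-valued approximations, the converse of
soundness depends on the width, and in countable width it has the strength of
analytic determinacy.

Two points are left open. The bounds in Theorem~\ref{thm:cyclic} differ by a
factor $2^{O(n)}$, and we do not know the exact value of $\cyc(m,n)$. Also,
Section~\ref{sec:predicates} covers only discrete systems. In general a proof
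must choose its rules naturally in the judgements, which the game used here does
not express.

\end{document}
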